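\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SLE}{\mathrm{SLE}}

\title{Conformal invariance of the boundary-driven\\ planar Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the joint scaling limit of the responses of a stationary
Abelian sandpile to sand entering through the boundary of a smooth planar
domain. All of them are governed by a single continuum uniform spanning
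tree. A wave confined to a region reaches a point exactly when the
$\SLE_2$ branch of that point stays in the region. If sand is poured in
according to a step function $f$ on the boundary, the number of topplings
at a point is the value of $f$ at the end of its branch. The limit is
therefore conformally invariant, and it is linear in $f$. If grains
enter at random for a bounded time, the tree does not move, and every
large avalanche is one of its components. The main tool is a burning
bijection, defined on any finite graph, that is adapted to several
incompatible experiments at once.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation from statistical physics}

The sandpile of Bak, Tang and Wiesenfeld~\cite{BTW} is the standard
example of self-organized criticality. In two dimensions it is expected to
be conformally invariant on large scales, like a critical equilibrium
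model. The main reason for this belief is the discovery by Majumdar and
Dhar~\cite{MD} of a bijection between its recurrent states and spanning
trees. Simulations also suggest that the frontiers of avalanches are
$\SLE_2$ curves~\cite{SMDR}.

A bijection does not by itself give a scaling limit for the dynamics. There
are many bijections between sandpiles and trees, one for each order in
which the sites can be examined. For any single wave of topplings, one of
them turns the wave into a piece of a uniform spanning tree. But two
successive waves, or the responses of one sandpile to two different
stimuli, call for two different bijections, and no formula is known for the
joint law of the two trees. This lack of a joint description is singled out
in~\cite{BHJ} as a basic obstacle in the subject.

We show that in the plane the obstacle disappears in the scaling limit, as
long as the sand comes from the boundary. There is then only one tree.

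\subsection{Recent progress}

Schramm~\cite{Sch} introduced SLE and described the topology of the
scaling limits of the planar uniform spanning tree (UST). Lawler, Schramm
and Werner~\cite{LSW} proved that loop-erased random walk converges to
$\SLE_2$, and that the UST has a conformally invariant limit.

For the sandpile, conformal covariance has been established for local
statistics that can be written as determinants, such as the indicator of
minimal height~\cite{Du,KW,EJ}. Ivashkevich, Ktitarev and
Priezzhev~\cite{IKP1,IKP2} decomposed avalanches into waves and identified
a single wave, or a single boundary avalanche, with a component of a
spanning forest. Combined with~\cite{LSW}, this gives the scaling limit of
one wave at a time. Bhupatiraju, Hanson and J\'arai~\cite{BHJ} proved
power-law lower bounds for avalanches in $\Z^2$, and upper bounds for the
last $k$ waves. Very recently, Bou-Rabee~\cite{BR} proved that avalanches
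in $\Z^2$ are almost surely finite. We know of no earlier joint scaling
limit for the waves of a sandpile beyond those families which one bijection
describes exactly.

\subsection{The sandpile and the UST defined}

Throughout, $D\subset\mathbb C$ is a bounded domain whose boundary is a
$C^1$ simple closed curve. For small $\delta>0$ put $V=D\cap\delta\Z^2$.
Cut each edge going from $V$ to a lattice point outside $D$ at the first
point where it meets $\p D$. The cut points are the \emph{boundary sites},
and they form the set $\p V$. Different edges give different boundary
sites, so each boundary site has exactly one neighbor. Each $v\in V$ has
four neighbors in $\overline V=V\cup\p V$. When a point $x\in D$ is used
as a site, we mean a closest site of $V$. The \emph{area} of a set of
sites is $\delta^2$ times its cardinality.

A \emph{spanning tree} assigns to every $v\in V$ a neighbor, its
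\emph{parent}, in such a way that following parents always leads to
$\p V$. These are the spanning trees with wired boundary conditions. The
path $\gamma_x$ from $x$ to $\p V$ is the \emph{branch} of $x$, and its
last site is denoted $b(x)$. Write $x\sim y$ if $b(x)=b(y)$. The classes of
this relation in $V$ are the \emph{components} of the tree. In the UST,
$(\gamma_x,b(x))$ has a scaling limit $(\hat\gamma_x,\hat b(x))$, which is
a radial $\SLE_2$ path run backwards; see Theorem~\ref{t.lsw}.

A \emph{sandpile} is a function $\eta:V\to\N=\{0,1,\dots\}$. A site holding
at least four grains may \emph{topple}, sending one grain to each neighbor.
Grains sent to $\p V$ are lost. If $\eta\le3$, then $\eta$ is
\emph{stable}. Adding grains at random sites and toppling until the pile is
stable defines a Markov chain. Its stationary law $\nu$ is uniform on the
\emph{recurrent} sandpiles~\cite{Dh}. From now on $\eta$ has law $\nu$.

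To \emph{fire} a boundary site is to give one grain to its neighbor. We
consider two kinds of experiments.
\begin{itemize}
\item \emph{Pouring.} Given $f:\p V\to\N$, fire each $b\in\p V$ exactly
$f(b)$ times and stabilize. Let $a_f\eta$ be the resulting sandpile, and
let $u_f(x)=u_f(x;\eta)$ be the number of topplings at $x$.
\item \emph{Confined waves.} Given $U\subset\overline D$, fire once each
boundary site lying in $U$. Allow only the sites in $U$ to topple; the
others absorb whatever they receive. Let $W(U)=W(U;\eta)$ be the set of
sites that topple.
\end{itemize}
The events $\{x\in W(U)\}$ play a role similar to that of crossing events
in percolation.

\subsection{The main results of the paper}

We have to exclude sets $U$ that the limiting branch may graze. Call
$U\subset\overline D$ \emph{regular for $x$} if almost surely one of the
following occurs:
\begin{itemize}
\item[(a)] $\hat\gamma_x$ lies in the interior of $U$ relative to
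$\overline D$;
\item[(b)] $\hat\gamma_x$ meets the interior of $D\setminus U$;
\item[(c)] $\hat b(x)$ lies in the interior of $\p D\setminus U$ relative
to $\p D$.
\end{itemize}
If $\alpha$ is a finite union of arcs of $\p D$, then $D\cup\alpha$ is
regular for every $x$, because harmonic measure has no atoms. For a compact
set $Q$, the sets $\{z\in\overline D:\dist(z,Q)>r\}$ and
$\{z\in\overline D:\dist(z,Q)<r\}$ are regular for $x$ for all but
countably many $r$. A \emph{step function} is a function $f:\p D\to\N$ with
finitely many discontinuities.

\begin{theorem}[Sandpile scaling limit]\label{t.main}
There are bijections $\eta\mapsto T_\delta(\eta)$ from recurrent sandpiles
to spanning trees such that the branches of $T_\delta(\eta)$ satisfy the
following as $\delta\to0$, for every $x\in D$.
\begin{enumerate}
\item If $U$ is regular for $x$, then
$\PP\bigl[\one\{x\in W(U)\}\ne\one\{\gamma_x\subset U\}\bigr]\to0$.
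\item If $f$ is a step function, then
$\PP\bigl[u_f(x)\ne f(b(x))\bigr]\to0$.
\end{enumerate}
Consequently, if $U_j$ is regular for $x_j$ and $f_j$ is a step function,
$j=1,\dots,n$, then
\[
\bigl(\one\{x_j\in W(U_j)\},\,u_{f_j}(x_j)\bigr)_{j\le n}
\ \longrightarrow\
\bigl(\one\{\hat\gamma_{x_j}\subset U_j\},\,f_j(\hat b(x_j))\bigr)_{j\le n}
\]
in law, and the limit is conformally invariant.
\end{theorem}

The last assertion means that the limit law is unchanged when the points,
sets and functions are carried to another such domain by a conformal map.

Since the events $\{\gamma_x\subset U\}$ locate the branch, the first
statement shows that the large-scale tree is a feature of the sandpile
itself, independent of the bijection used to prove the theorem. It consists
of the bottlenecks of the pile: a wave from the boundary can reach $x$
inside an arbitrarily thin tube around $\gamma_x$, and a small absorbing
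disk centered anywhere on $\gamma_x$ stops it.

The second statement is a superposition principle. The map $f\mapsto u_f$
is nonlinear on the lattice, but it becomes linear in the limit. The
\emph{mean} of $u_f$ is the discrete harmonic extension of $f$, by Dhar's
formula~\cite{Dh}. The function $u_f$ itself extends $f$ by keeping it
constant along the branches of the tree.

Neither statement holds exactly on the lattice, for any bijection. Suppose
that $V$ is a single site $v$, and split its four neighbors into two pairs.
If $\eta(v)=3$, then firing either pair topples $v$. If $\eta(v)=0$, then
neither pair does. In a tree, the parent of $v$ belongs to exactly one
pair.

\medskip
Our second theorem concerns the Markov chain. Start with $\eta_0=\eta$.
Fire each boundary site at the times of its own rate one Poisson process,
and stabilize after each firing. Let $\eta_s$ be the sandpile at time $s$.
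The set of sites toppled by one firing is an \emph{avalanche}. There are of
order $1/\delta$ firings per unit time.

\begin{theorem}[Avalanches of the boundary-driven chain]\label{t.chain}
Let $T=T_\delta(\eta_0)$, with branches $\gamma_x$. Fix $s,t,\eps>0$ and let
$\delta\to0$.
\begin{enumerate}
\item If $U$ is regular for $x$, then
$\PP\bigl[\one\{x\in W(U;\eta_s)\}\ne\one\{\gamma_x\subset U\}\bigr]\to0$.
\item With probability tending to $1$, every avalanche in the time interval
$[0,t]$ whose area is at least $\eps$ differs from some component of $T$ by
a set of area at most $\eps$.
\item Each site topples before time $t$ with probability at least
$1-e^{-t}$.
\end{enumerate}
\end{theorem}

Thus the large avalanches do not take new shapes as time goes on. The
domain is divided once and for all into the components of a conformally
invariant tree, and these components topple as blocks.

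These theorems fall short of the best known question about the model, which
concerns a grain dropped in the \emph{interior}. A large avalanche of that
kind consists of a diverging number of waves, while our method controls a
bounded number. We do not obtain its scaling limit or its critical
exponents.

\subsection{Some comments about the proof}

For one set $U$, the event $\{x\in W(U)\}$ has exactly the same probability
as the event $\{\gamma_x\subset U\}$ for the UST. This is seen by burning
the sites of $U$ first. Burning in stages is a familiar device; see
\cite{MD,IKP1,JW,GJ}. It handles nested families of sets, but not
overlapping ones.

Since the probabilities agree, it is enough to find one bijection under
which each tree event \emph{almost implies} the corresponding sandpile
event. A site topples with the help of several neighbors, of which the tree
records only one. So we have to thicken the branch by adding the branches
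of its neighbors, then the branches of their neighbors, and so on. For an
arbitrary bijection there is no bound on the number of rounds. The core of
the paper is a burning rule for $m$ given sets for which $2m+1$ rounds
suffice, however large the graph.

Planarity enters only afterwards. Schramm~\cite{Sch} proved that long paths
of the UST do not come close to long paths of the dual tree. We deduce that
a bounded number of rounds does not visibly thicken a branch.

To treat repeated pouring, we show that a wave does not alter the outcome
of later experiments. It has long been understood that a wave repeats
itself except at sites which depend on its boundary; see~\cite{PKI} and the
analysis of the last waves in~\cite{BHJ}. Our argument is different. It
uses monotonicity and, once more, an equality of probabilities.

\section{Preliminaries}

\subsection{Sandpile background}

We use the following results of Dhar~\cite{Dh}; see also the
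survey~\cite{Ja}.
\begin{itemize}
\item[(S1)] The outcome of a stabilization and the numbers of topplings do
not depend on the order of the topplings. In particular,
$a_{f+f'}=a_{f'}a_f$ and
$u_{f+f'}(\cdot\,;\eta)=u_f(\cdot\,;\eta)+u_{f'}(\cdot\,;a_f\eta)$.
\item[(S2)] Each $a_f$ permutes the recurrent sandpiles, and so preserves
$\nu$.
\item[(S3)] A stable $\eta$ is recurrent if and only if
$W(\overline V;\eta)=V$. In that case, firing every boundary site once and
stabilizing gives back $\eta$.
\item[(S4)] There are as many recurrent sandpiles as spanning trees.
\end{itemize}

No site topples twice in a confined wave. Indeed, until this first happens,
each site has received at most four grains. Call a set $B\subset V\cap U$
\emph{feasible in $U$} if it can be listed so that each $v\in B$ has at
least $4-\eta(v)$ neighbors which either precede it in the list or belong
to $\p V\cap U$. The next two facts follow by looking at the first
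offending site in such a list.
\begin{itemize}
\item[(W1)] $W(U)$ is feasible in $U$ and contains every set that is
feasible in $U$. In particular, $W(U)$ increases with $U$.
\item[(W2)] Let $B\subset V$. If every $v\in(V\cap U)\setminus B$ has fewer
than $4-\eta(v)$ neighbors in $B\cup(\p V\cap U)$, then $W(U)\subset B$.
\end{itemize}

For $\alpha\subset\p V$ write $a_\alpha=a_{\one_\alpha}$. Note that
$u_{\one_\alpha}$ is the indicator of $W(V\cup\alpha)$. If
$\beta=\p V\setminus\alpha$, then (S1) and (S3) give
\begin{equation}\label{e.compl}
a_\beta a_\alpha\eta=\eta,\qquad
W(V\cup\beta;\,a_\alpha\eta)=V\setminus W(V\cup\alpha;\,\eta).
\end{equation}

We now describe the burning procedure, one edge at a time. Initially the
boundary sites are \emph{burnt} and the sites of $V$ are not. An oriented
edge $(w,v)$ is \emph{available} if $w$ is burnt, $v$ is unburnt, and
$(w,v)$ has not been tested. At each step an available edge $(w,v)$ is
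\emph{tested}. If it is the $(4-\eta(v))$-th edge into $v$ to be tested,
the test \emph{succeeds}: $v$ becomes burnt, with parent $w$. A \emph{rule}
chooses the next edge as a function of the edges tested so far and the
outcomes of those tests. The following lemma is well known in various
forms~\cite{MD,CL,CP}.

\begin{lemma}[Burning bijections]\label{l.burn}
Every rule defines a bijection from recurrent sandpiles to spanning trees.
\end{lemma}

\begin{proof}
When no edge is available, the burnt part of $V$ contains
$W(\overline V)$, by (W2). So all of $V$ burns, by (S3). Parents burn
before their children, and we get a spanning tree. The tree determines the
whole sequence of tests, by induction, since the test of $(w,v)$ succeeds
exactly when $w$ is the parent of $v$. Hence it determines $4-\eta(v)$,
the number of tests into $v$. The map is thus injective, and (S4) shows
that it is bijective.
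\end{proof}

\subsection{Spanning tree background}

We use Wilson's algorithm~\cite{Wi} in the following form. Given a union
$K$ of branches of the UST that have already been generated, the path in
the tree from a further site $y$ to $K\cup\p V$ is the loop-erasure of a
simple random walk from $y$ stopped on that set. The starting sites may be
chosen in view of the branches generated so far.

Two substantial results are quoted. The first is
\cite[Theorem~1.1 and Corollary~1.2]{LSW}, where the passage from one
branch to several relies on \cite[Theorem~11.3]{Sch}.

\begin{theorem}[Convergence of branches]\label{t.lsw}
For $x_1,\dots,x_n\in D$, the UST branches
$\gamma_{x_1},\dots,\gamma_{x_n}$ converge jointly in law as $\delta\to0$,
in the uniform metric modulo reparameterization. The limits
$\hat\gamma_{x_1},\dots,\hat\gamma_{x_n}$ have a conformally invariant
joint law. Each $\hat\gamma_x$ is a simple path from $x$ that meets $\p D$
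only at its endpoint $\hat b(x)$. This endpoint is distributed according to
harmonic measure from $x$, and the reversed path is radial $\SLE_2$.
\end{theorem}

The second says that the trunk of the limiting tree is disjoint from the
trunk of its dual \cite[Theorems~10.7 and~11.1]{Sch}. We state it in the
discrete form used in \cite[\S4.3]{LSW}. Let $T^\dagger$ be the planar dual
tree of the UST $T$. It consists of the duals of the edges that are not in
$T$. Let $B(z,r)$ denote the open disk with center $z$ and radius $r$.

\begin{theorem}[Trunks do not touch]\label{t.sch}
Let $\mathcal A(\rho,r)$ be the event that for some $z\in D$ with
$\dist(z,\p D)\ge2\rho$ there are a simple path in $T$ and a simple path in
$T^\dagger$, each of which meets $B(z,r)$ and has both endpoints outside
$B(z,\rho)$. Then for every $\rho>0$,
\[
\lim_{r\to0}\,\limsup_{\delta\to0}\,\PP[\mathcal A(\rho,r)]=0 .
\]
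\end{theorem}

\subsection{A thickening estimate}

Fix a spanning tree, and set $\gamma_b=\{b\}$ for $b\in\p V$. For
$A\subset\overline V$, let $\Gamma(A)$ be the union of the branches of all
sites that lie in $A$ or are adjacent to a site of $A\cap V$. Define
\[
K_0(x)=\gamma_x,\qquad K_{j+1}(x)=\Gamma(K_j(x)).
\]
These sets increase with $j$. Since $\Gamma$ is monotone, for $v\in V$ we
have
\begin{equation}\label{e.K}
\begin{aligned}
K_j(w)&\subset K_j(v)&&\text{if $w$ is the parent of $v$},\\
K_j(w)&\subset K_{j+1}(v)&&\text{if $w$ is any neighbor of $v$}.
\end{aligned}
\end{equation}
Write $A^\eps$ for the $\eps$-neighborhood of a set $A$.

\begin{proposition}[Thickened branches are thin]\label{p.thin}
For the UST, and for every $j\in\N$ and $\eps>0$,
\[
\lim_{\delta\to0}\ \max_{x\in V}\
\PP\bigl[K_j(x)\not\subset\gamma_x^{\,\eps}\bigr]=0 .
\]
\end{proposition}

The proof is postponed to Section~\ref{s.thin}.

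\section{Conformal invariance of the sandpile}

\subsection{The core argument}

The following proposition is purely combinatorial.

\begin{proposition}[The key bijection]\label{p.key}
Let $m\ge0$ and $U_0,U_1,\dots,U_m\subset\overline V$. There is a bijection
from recurrent sandpiles to spanning trees such that for every $x\in V$:
\begin{enumerate}
\item $x\in W(U_0)$ if and only if $\gamma_x\subset U_0$;
\item for $1\le i\le m$, if $K_{2m+1}(x)\subset U_i$, then $x\in W(U_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
During the burning, each site $z\in\overline V$ carries a \emph{label}
$\ell(z)\subset\{0,\dots,m\}$. It records the experiments in which we cannot
vouch for $z$. Initially $\ell(z)=\{i:z\notin U_i\}$. When an edge $(w,v)$
is tested, $\ell(v)$ is replaced by $\ell(v)\cup\ell(w)$, whatever the
outcome. The label of a burnt site never changes.

The \emph{weight} of $L\subset\{0,\dots,m\}$ is
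\[
|L|=\#(L\setminus\{0\})+(m+1)\,\one\{0\in L\}.
\]
It lies in $\{0,\dots,2m+1\}$ and is strictly increasing with respect to
inclusion. Also, $|L|\le m$ if and only if $0\notin L$. The \emph{cost} of
an available edge $(w,v)$ is the current value of $|\ell(v)\cup\ell(w)|$.

Our rule is to test an available edge of least cost, and among those, one
for which $|\ell(w)|$ is least. Remaining ties are broken by a fixed
ordering of the edges. Labels are determined by the past tests, so this is
a rule in the sense of Lemma~\ref{l.burn}. It therefore defines a
bijection. In the rest of the proof, $\ell(v)$ means the final label unless
we say otherwise.

A site $v\in V$ burns at a test of cost $|\ell(v)|$, and the edges which
then become available have cost at least $|\ell(v)|$. The cost of an edge
that is already available can only increase. Hence
\begin{equation}\label{e.mono}
\text{the costs of successive tests are nondecreasing.}
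\end{equation}

Let $B_i=\{v\in V:i\notin\ell(v)\}$. If $v\in B_i$, then $v\in U_i$.
Moreover, each of the $4-\eta(v)$ edges tested into $v$ comes from a site
whose label does not contain $i$. Such a site is either an earlier member
of $B_i$ or a boundary site in $U_i$. So $B_i$ is feasible in $U_i$, and
(W1) gives
\begin{equation}\label{e.Bi}
B_i\subset W(U_i),\qquad 0\le i\le m.
\end{equation}

\smallskip
\emph{Proof of 1.} By \eqref{e.mono}, the tests of cost at most $m$ come
first, and they burn exactly $B_0$. Consider the moment when they are over.
So far the index $0$ has not been added to any label. Let $(w,v)$ be an
edge with
\[
w\in B_0\cup(\p V\cap U_0),\qquad v\in(V\cap U_0)\setminus B_0 .
\]
If it were untested, it would be available with cost at most $m$. So every
such edge has been tested, without success.

This has two consequences. First, (W2) gives $W(U_0)\subset B_0$, so
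$W(U_0)=B_0$ by \eqref{e.Bi}. Second, no such edge joins a parent to its
child. Following a branch from its boundary end, we see that
$\gamma_x\subset U_0$ implies $x\in B_0$. Conversely, the label of a site
contains the label of its parent, so $x\in B_0$ implies
$\gamma_x\subset U_0$.

\smallskip
\emph{Proof of 2.} By \eqref{e.Bi}, it suffices to prove that for all
$v\in\overline V$,
\begin{equation}\label{e.claim}
i\in\ell(v)\quad\Longrightarrow\quad K_{|\ell(v)|}(v)\not\subset U_i .
\end{equation}
We use induction on the time at which $v$ burns. If $v\notin U_i$, there is
nothing to prove. This covers the case $v\in\p V$. So let $v\in V\cap U_i$
with $i\in\ell(v)$, and let $p$ be the parent of $v$. If $i\in\ell(p)$, then
\eqref{e.claim} for $v$ follows from \eqref{e.claim} for $p$, from
$\ell(p)\subset\ell(v)$, and from the first line of \eqref{e.K}.

Suppose now that $i\notin\ell(p)$. Then $|\ell(p)|<|\ell(v)|$. The index $i$
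was passed to $v$ by some edge $(w,v)$ with $i\in\ell(w)$, tested before
$(p,v)$. We claim that
\begin{equation}\label{e.drop}
|\ell(w)|<|\ell(v)| .
\end{equation}
Otherwise $\ell(w)=\ell(v)$, and the test of $(w,v)$ had cost $|\ell(v)|$.
The site $p$ is either a boundary site or was burnt by a test of the
smaller cost $|\ell(p)|$. By \eqref{e.mono}, it was already burnt when
$(w,v)$ was chosen. At that moment $(p,v)$ was therefore available, its
cost was at most $|\ell(v)|$, and $|\ell(p)|<|\ell(w)|$. The rule would not
have chosen $(w,v)$. This proves \eqref{e.drop}.

By \eqref{e.drop} and the second line of \eqref{e.K},
\[
K_{|\ell(w)|}(w)\subset K_{|\ell(w)|+1}(v)\subset K_{|\ell(v)|}(v).
\]
The set on the left is not contained in $U_i$, by induction. This proves
\eqref{e.claim}.
\end{proof}

Taking $m=0$, we recover the known fact that for every $U$,
\begin{equation}\label{e.marg}
W(U)\ \text{ has the same law as }\ \{x\in V:\gamma_x\subset U\}
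\ \text{ in the UST.}
\end{equation}
Firing the boundary sites one at a time and using (S1) and (S2), we get
Dhar's formula
\begin{equation}\label{e.dhar}
\EE[u_f(x)]=\sum_{b\in\p V}f(b)\,\PP[b(x)=b].
\end{equation}

We will repeatedly use an elementary remark: if two events have the same
probability, then
\begin{equation}\label{e.trick}
\PP[E\,\triangle\,E']=2\,\PP[E\setminus E'] .
\end{equation}

\begin{corollary}[Simultaneous approximation]\label{c.sim}
Under the bijection of Proposition~\ref{p.key}, for $1\le i\le m$,
\[
\PP\bigl[\one\{x\in W(U_i)\}\ne\one\{\gamma_x\subset U_i\}\bigr]
\le2\,\PP\bigl[\gamma_x\subset U_i,\ K_{2m+1}(x)\not\subset U_i\bigr].
\]
The right side does not depend on $U_0$. It tends to $0$ with $\delta$ if
$m$ and $x\in D$ are fixed and $U_i$ is the set of sites in a fixed set
that is regular for $x$.
\end{corollary}

\begin{proof}
The inequality follows from \eqref{e.marg}, \eqref{e.trick} and part~2 of
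the proposition. For the limit, use Skorokhod's representation to make
$\gamma_x\to\hat\gamma_x$ almost surely. In cases (b) and (c) of the
definition of regularity, $\gamma_x\not\subset U_i$ for all small $\delta$.
In case (a), $U_i$ contains all sites in some neighborhood of
$\hat\gamma_x$, and Proposition~\ref{p.thin} applies.
\end{proof}

\subsection{Pouring does not move the tree}

In this subsection, fix $x\in D$ and a set $U$ that is regular for $x$. For
a sandpile $\zeta$, let $E(\zeta)$ be the statement that $x\in W(U;\zeta)$.

\begin{lemma}[Monotonicity]\label{l.mono}
If $E(\eta)$ holds and $u_f(x;\eta)=0$, then $E(a_f\eta)$ holds.
\end{lemma}

\begin{proof}
Pour $f$, and then run the wave confined to $U$. Let $h(z)$ be the total
number of times that $z\in\overline V$ topples or is fired. The final
height at $z\in V$ is $\eta(z)-4h(z)+\sum_{z'}h(z')$, where the sum is over
the neighbors of $z$. This height is at most $3$ if $z\in U$.

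List the feasible set $W(U;\eta)$ as in the definition. Suppose that some
member has $h(z)=0$, and take the first one. It has at least $4-\eta(z)$
neighbors with $h\ge1$. So its final height is at least $4$, which is
impossible. Thus $h(x)\ge1$. Since $x$ did not topple during the pouring,
it toppled in the confined wave.
\end{proof}

\begin{proposition}[Stability]\label{p.stab}
There are numbers $c_\delta\to0$, depending only on $D$, $x$ and $U$, such
that for every $f:\p V\to\N$ and every $M\in\N$,
\[
\PP\bigl[E(\eta)\,\triangle\,E(a_f\eta)\bigr]
\le M c_\delta+2\sum_{b\in\p V}(f(b)-M)^+\,\PP[b(x)=b].
\]
\end{proposition}

\begin{proof}
Let $e_\delta=2\,\PP[\gamma_x\subset U,\ K_3(x)\not\subset U]$. This tends
to $0$, by Corollary~\ref{c.sim}.

First take $f=\one_\alpha$, where $\alpha\subset\p V$ is arbitrary. Put
$\beta=\p V\setminus\alpha$ and $\eta'=a_\alpha\eta$. By (S2), $\eta'$ has
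law $\nu$. By \eqref{e.compl}, the event
\[
G=\{x\notin W(V\cup\alpha;\eta)\}
\quad\text{coincides with}\quad
\{x\in W(V\cup\beta;\eta')\}.
\]
Let $q=\PP[\gamma_x\subset U,\ b(x)\in\beta]$ for the UST. Apply
Proposition~\ref{p.key} and Corollary~\ref{c.sim} with $m=1$ and $U_1=U$
twice: to $\eta$ with $U_0=V\cup\alpha$, and to $\eta'$ with
$U_0=V\cup\beta$. In both trees, $G$ is exactly the event
$\{b(x)\in\beta\}$. Therefore
\[
\bigl|\PP[E(\eta)\cap G]-q\bigr|\le e_\delta,\qquad
\bigl|\PP[E(\eta')\cap G]-q\bigr|\le e_\delta .
\]
By Lemma~\ref{l.mono}, $E(\eta)\cap G\subset E(\eta')\cap G$. Hence
\[
\PP\bigl[(E(\eta)\,\triangle\,E(\eta'))\cap G\bigr]\le2e_\delta .
\]
Since $\eta=a_\beta\eta'$, we may exchange the roles of $(\eta,\alpha)$ and
$(\eta',\beta)$. This gives the same bound on the complement of $G$. So the
probability of a change is at most $c_\delta:=4e_\delta$.

For general $f$, write $f=\sum_{k=1}^M\one\{f\ge k\}+f'$ with $f'=(f-M)^+$,
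and pour the terms one after another. Each intermediate sandpile has law
$\nu$, so each of the first $M$ terms contributes at most $c_\delta$. By
Lemma~\ref{l.mono} and \eqref{e.trick}, the last term contributes at most
$2\,\PP[u_{f'}(x)\ge1]$. This is bounded using \eqref{e.dhar}.
\end{proof}

\subsection{Identifying the limit}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Proposition~\ref{p.thin}, we can choose integers $m=m(\delta)$ tending
to infinity so slowly that
\begin{equation}\label{e.diag}
\max_{x\in V}\PP\bigl[K_{2m+1}(x)\not\subset\gamma_x^{1/m}\bigr]\to0 .
\end{equation}
Let $O_1,O_2,\dots$ enumerate the finite unions of open disks with rational
centers and radii. Define $T_\delta$ to be the bijection of
Proposition~\ref{p.key} with $U_0=\overline V$ and $U_i=O_i\cap\overline V$
for $1\le i\le m(\delta)$. Being the image of $\nu$ under a bijection,
$T_\delta(\eta)$ is a UST.

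Let $U$ be regular for $x$, and couple so that $\gamma_x\to\hat\gamma_x$
almost surely. Let $H_n$ be the event that for some $i\le n$ we have
$\hat\gamma_x^{1/n}\subset O_i$ and $O_i\cap\overline D\subset U$. Since
$\hat\gamma_x$ is compact, $H_n$ increases to the event (a) in the
definition of regularity. Call its probability $q$. Regularity and
\eqref{e.marg} give
\[
\PP[x\in W(U)]=\PP[\gamma_x\subset U]\to q .
\]
Fix $n$. By \eqref{e.diag}, on $H_n$ we have $K_{2m+1}(x)\subset O_i$
outside an event of probability $o(1)$. In that case $\gamma_x\subset U$,
and Proposition~\ref{p.key} with (W1) gives $x\in W(U_i)\subset W(U)$. Thus
\[
\liminf_{\delta\to0}\PP\bigl[x\in W(U),\ \gamma_x\subset U\bigr]
\ge\PP[H_n].
\]
Letting $n\to\infty$ proves statement~1.

Now let $f$ be a step function with maximum $M$. Put $\alpha_k=\{f\ge k\}$
and $f_k=\min(f,k)$. By (S1),
\[
u_f(x;\eta)=\sum_{k=1}^M
\one\bigl\{x\in W(D\cup\alpha_k;\ a_{f_{k-1}}\eta)\bigr\}.
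\]
Each set $D\cup\alpha_k$ is regular for $x$. By Proposition~\ref{p.stab},
replacing $a_{f_{k-1}}\eta$ with $\eta$ changes the sum with probability
$o(1)$. By statement~1, the new sum equals
$\sum_k\one\{b(x)\in\alpha_k\}=f(b(x))$ with probability $1-o(1)$. This is
statement~2.

Finally, suppose that the branches converge almost surely. Then so do the
variables $\one\{\gamma_{x_j}\subset U_j\}$, by regularity, and the
variables $f_j(b(x_j))$, because $\hat b(x_j)$ has no atoms. The joint
convergence and the conformal invariance now follow from
Theorem~\ref{t.lsw}.
\end{proof}

\section{The boundary-driven chain}

\subsection{Setup}

Conditionally on all the Poisson clocks, each $\eta_s$ has law $\nu$, by
(S2). By (S1), $\eta_s=a_f\eta_0$, where the numbers $f(b)$ are independent
Poisson variables of mean $s$, independent of $\eta_0$. Average
Proposition~\ref{p.stab} over $f$, and let $\delta\to0$ and then
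$M\to\infty$. For $U$ regular for $x$, this gives
\begin{equation}\label{e.frozen}
\PP\bigl[\one\{x\in W(U;\eta_s)\}\ne\one\{x\in W(U;\eta_0)\}\bigr]\to0 .
\end{equation}
Together with Theorem~\ref{t.main}, this proves statement~1 of
Theorem~\ref{t.chain}.

For statement~3, let $\alpha$ be the set of boundary sites fired by time
$t$. By (S1), every site of $W(V\cup\alpha;\eta_0)$ has toppled by then. By
\eqref{e.marg}, this set contains a given site with probability $1-e^{-t}$.

\subsection{Large avalanches are components}

Fix $x,y\in D$. The relation $\sim$ will always refer to
$T=T_\delta(\eta_0)$. Put $\pi=\PP[x\not\sim y]$. Among the avalanches in
$[0,t]$, let $N_1$ count those that contain $x$ but not $y$, and let $N_2$
count those that contain both.

\begin{lemma}[Pairs of points]\label{l.pair}
As $\delta\to0$,
\[
\EE[N_1;\,x\sim y]\to0\qquad\text{and}\qquad\EE[N_2;\,x\not\sim y]\to0 .
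\]
\end{lemma}

\begin{proof}
When $b$ is fired at time $s$, the avalanche is $W(V\cup\{b\};\eta_{s-})$.
By \eqref{e.marg}, it is distributed as the set of sites whose UST branch
ends at $b$. Summing over $b$ gives
\begin{equation}\label{e.budget}
\EE[N_1]=t\pi,\qquad\EE[N_2]=t(1-\pi).
\end{equation}
We show that the event $\{x\not\sim y\}$ accounts for nearly all of the
first expectation, and $\{x\sim y\}$ for nearly all of the second.

Fix $\theta>0$. Partition $\p D$ into arcs $I_1,\dots,I_m$, each of
harmonic measure less than $\theta$ from $y$. Divide $[0,t]$ into intervals
of equal length $\tau$, and consider one of them, $J=[s,s+\tau]$. Let
$\alpha$ be the set of boundary sites fired during $J$. It is independent
of $\eta_s$, and contains each boundary site independently with probability
$q=1-e^{-\tau}$.

Let $T'$ be the tree obtained from $\eta_s$ by Proposition~\ref{p.key},
with $U_0=V\cup\alpha$ and $U_i=D\cup I_i$. Given $\alpha$, it is a UST, so
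it is independent of $\alpha$. Write $\sim'$ for its relation. We claim
that
\begin{equation}\label{e.rel}
\PP\bigl[\one\{x\sim y\}\ne\one\{x\sim'y\}\bigr]\le2\theta+o(1).
\end{equation}
By Theorem~\ref{t.main}, \eqref{e.frozen} and Corollary~\ref{c.sim}, with
probability $1-o(1)$ the branch of $x$ ends in the same arc $I_i$ in both
trees. The same is true for $y$. So it suffices to show that in a UST, the
probability that $b(x)$ and $b(y)$ are different but lie in the same arc is
at most $\theta+o(1)$. Generate $\gamma_x$ and then $\gamma_y$ by Wilson's
algorithm. If $b(y)\ne b(x)$, then $b(y)$ is the exit point of the random
walk from $y$. That walk is independent of $\gamma_x$, so the bound
follows.

Put $A=W(V\cup\alpha;\eta_s)$. This is exactly the set of sites whose
branch in $T'$ ends in $\alpha$. By the independence of $T'$ and $\alpha$,
\begin{equation}\label{e.A}
\begin{aligned}
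\PP[x\in A,\ y\notin A,\ x\not\sim'y]&=\pi q(1-q),\\
\PP[x\in A,\ x\sim'y]&=(1-\pi)q .
\end{aligned}
\end{equation}
Every site of $A$ topples during $J$. By \eqref{e.dhar}, the expected
number of topplings of $y$ during $J$ is $\tau$, while $\PP[y\in A]=q$. So
the probability that $y\notin A$ and yet $y$ topples during $J$ is at most
$\tau-q\le\tau^2$.

If $x$ topples during $J$ and $y$ does not, then $J$ contains an avalanche
counted by $N_1$. Summing over the $t/\tau$ intervals and using
\eqref{e.rel} and \eqref{e.A}, we get
\[
\EE[N_1;\,x\not\sim y]\ge
\frac t\tau\bigl(\pi q(1-q)-\tau^2-2\theta\bigr)-o(1).
\]
Subtract this from \eqref{e.budget}. Let $\delta\to0$, then $\theta\to0$,
and then $\tau\to0$. This proves the first assertion. In particular,
$\PP[N_1\ge1,\ x\sim y]\to0$.

If $x$ topples during $J$ and $N_1=0$, then $J$ contains an avalanche
counted by $N_2$. Hence, in the same way,
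\[
\EE[N_2;\,x\sim y]\ge\frac t\tau\bigl((1-\pi)q-2\theta\bigr)-o(1).
\]
Comparison with \eqref{e.budget} proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.chain}]
Only statement~2 remains. Let $C(x)$ be the component of $x$ in $T$, and
set
\[
Z=\sum_A\ \sum_{x\in A}\delta^2\,
\operatorname{area}\bigl(A\,\triangle\,C(x)\bigr),
\]
where the first sum is over the avalanches in $[0,t]$, with multiplicity.
Indicating the dependence of $N_1$ and $N_2$ on the two sites, we have
\[
Z=\delta^4\sum_{x,y\in V}
\bigl(N_1(x,y)\,\one\{x\sim y\}+N_2(x,y)\,\one\{x\not\sim y\}\bigr).
\]
By \eqref{e.budget}, each summand has expectation at most $t$.
Lemma~\ref{l.pair} and dominated convergence give $\EE[Z]\to0$. If some
avalanche has area at least $\eps$ and differs from every component by area
more than $\eps$, then $Z\ge\eps^2$. Markov's inequality completes the
proof.
\end{proof}

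\section{The thickening estimate}\label{s.thin}

\begin{proof}[Proof of Proposition~\ref{p.thin}]
We use induction on $j$, the case $j=0$ being trivial. All bounds below are
uniform in $x$. Write $\gamma=\gamma_x$, $b=b(x)$ and $K=K_j(x)$. Let $N$ be
the set of sites outside $K$ that are adjacent to $K\cap V$. For $y\in N$,
let $\chi_y$ be the part of $\gamma_y$ up to its first site in
$K\cup\p V$. Since $K$ is a union of branches,
\[
K_{j+1}(x)=K\cup\bigcup_{y\in N}\chi_y .
\]
Fix $\eps,\theta>0$. We will choose $s$, $\sigma$ and $r$, in this order.
Near the two ends of $\gamma$ a first moment bound is enough. Along the
rest of $\gamma$ we use Theorem~\ref{t.sch}.

\smallskip
\emph{The two ends.} The set $K$ can be generated by Wilson's algorithm,
starting with $\gamma$. Condition on this stage of the algorithm. Then
$\chi_y$ is the loop-erasure of a random walk from $y$ stopped on
$K\cup\p V$.

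Let $z\in\{x,b\}$ and $\delta<s<\eps/8$. Put $A=K\cap V\cap B(z,2s)$. Every
$y\in N\cap B(z,s)$ has a neighbor in $A$. So the conditional expected
number of such $y$ with $\chi_y\not\subset B(z,\eps)$ is at most
\[
\sum_{v\in A}4\,\PP_v\bigl[\text{simple random walk on $\delta\Z^2$ leaves
$B(z,\eps/2)$ before returning to $A$}\bigr].
\]
This sum is the effective conductance in $\delta\Z^2$ between $A$ and the
complement of $B(z,\eps/2)$. By Rayleigh monotonicity, it is at most the
conductance of the annulus with radii $2s$ and $\eps/2$, which is at most
$C/\log(\eps/4s)$; see~\cite[Chapter~2]{LP}. We can therefore fix $s$ so
that for all small $\delta$, with probability at least $1-\theta$,
\begin{equation}\label{e.E1}
\chi_y\subset\gamma^\eps\quad\text{for all }
y\in N\cap\bigl(B(x,s)\cup B(b,s)\bigr).
\end{equation}

\smallskip
\emph{Distance from the boundary.} Consider the random walk whose
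loop-erasure is $\gamma$. By the discrete Beurling
estimate~\cite[Theorem~2.5.2]{La}, we can fix $\sigma>0$ so that the
following holds for all small $\delta$. With probability at least
$1-\theta$, the part of the walk after it first comes within distance
$\sigma$ of $\p D$ has diameter less than $s/2$. On this event,
\begin{equation}\label{e.E2}
\dist(p,\p D)\ge\sigma\quad\text{for every site }
p\in\gamma\setminus B(b,s/2).
\end{equation}

\smallskip
\emph{The middle.} Put $\rho=\min(s,\sigma)/4$. By Theorem~\ref{t.sch}, we
can fix $r<\rho/10$ so that $\PP[\mathcal A(\rho,4r)]\le\theta$ for all
small $\delta$. By the induction hypothesis, $K\subset\gamma^r$ with
probability at least $1-\theta$ for all small $\delta$.

Assume that \eqref{e.E1} and \eqref{e.E2} hold, that $K\subset\gamma^r$, and
that $K_{j+1}(x)\not\subset\gamma^\eps$. We show that
$\mathcal A(\rho,4r)$ occurs.

There is $y\in N$ with $\chi_y\not\subset\gamma^\eps$. By \eqref{e.E1}, $y$
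lies outside $B(x,s)\cup B(b,s)$. Since $K\subset\gamma^r$, some site
$p\in\gamma$ satisfies $|p-y|\le2r$. Then $p$ is at distance more than $s/2$
from both $x$ and $b$. By \eqref{e.E2}, $\dist(p,\p D)\ge4\rho$. So $\gamma$
is a simple path in $T$ through $p$, with both endpoints outside
$B(p,\rho)$.

It remains to find the dual path. Choose a site $w\in\chi_y\cap V$ with
$\dist(w,\gamma)>\eps/2$. Let $e$ be the edge from $w$ to its parent, and
let $R$ be the set of sites whose branch passes through $w$. Then $y\in R$.
Also $p\notin R$, because $\gamma_p\subset\gamma$.

Identify all boundary sites to one vertex. In the resulting planar graph,
$R$ and its complement are the two pieces of $T\setminus\{e\}$, so both are
connected. The duals of the edges between them therefore form a simple
cycle. Among these edges only $e$ belongs to $T$. Removing the dual of $e$
leaves a simple path $\chi^\dagger$ in $T^\dagger$.

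The endpoints of $\chi^\dagger$ are the two faces adjacent to $e$. They lie
outside $B(p,\rho)$, since $|w-p|>\eps/2>4\rho$. A shortest lattice path
from $y$ to $p$ stays in $B(p,3r)$ and contains an edge from $R$ to its
complement. Hence $\chi^\dagger$ meets $B(p,4r)$, and
$\mathcal A(\rho,4r)$ occurs.

We conclude that $\PP[K_{j+1}(x)\not\subset\gamma^\eps]\le4\theta$ for all
small $\delta$. Since $\theta$ was arbitrary, the induction is complete.
\end{proof}

\section{Other lattices and other experiments}

Lemma~\ref{l.burn}, Proposition~\ref{p.key}, Lemma~\ref{l.mono} and the
inequalities in Corollary~\ref{c.sim} and Proposition~\ref{p.stab} hold on
every finite connected graph with a sink, once $4$ is replaced by the
degree. The square grid was used only through Theorems~\ref{t.lsw}
and~\ref{t.sch}, planar duality, and the two random walk estimates in
Section~\ref{s.thin}. The main theorems therefore hold on any planar
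lattice for which these inputs are available. The convergence of the UST on
other lattices is discussed in \cite[\S6]{LSW}.

Three questions are left open. The first is how large $f$ may be, as a
function of $\delta$, before $u_f$ stops following the tree. This is closely
related to the problem of avalanches started in the interior. The second is
whether forcing an interior region $Q$ to topple once makes precisely those
sites topple, in the limit, whose branch meets $Q$. For that experiment we
know no exact identity like \eqref{e.marg}. The third is whether every
burning rule, including the original rule of~\cite{MD}, gives the same
large-scale tree as $T_\delta$.

\begin{thebibliography}{SMDR}

\bibitem[BTW]{BTW} P.~Bak, C.~Tang and K.~Wiesenfeld.
Self-organized criticality: an explanation of the $1/f$ noise.
\emph{Phys. Rev. Lett.} 59 (1987), 381--384.

\bibitem[BHJ]{BHJ} S.~Bhupatiraju, J.~Hanson and A.~A.~J\'arai.
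Inequalities for critical exponents in $d$-dimensional sandpiles.
\emph{Electron. J. Probab.} 22 (2017), paper 85.

\bibitem[BR]{BR} A.~Bou-Rabee.
Sandpile avalanches in two dimensions are finite.
arXiv:2610.13940 (2026).

\bibitem[CP]{CP} D.~Chebikin and P.~Pylyavskyy.
A family of bijections between $G$-parking functions and spanning trees.
\emph{J. Combin. Theory Ser. A} 110 (2005).

\bibitem[CL]{CL} R.~Cori and Y.~Le Borgne.
The sand-pile model and Tutte polynomials.
\emph{Adv. in Appl. Math.} 30 (2003).

\bibitem[Dh]{Dh} D.~Dhar.
Self-organized critical state of sandpile automaton models.
\emph{Phys. Rev. Lett.} 64 (1990), 1613--1616.

\bibitem[Du]{Du} M.~D\"urre.
Conformal covariance of the Abelian sandpile height one field.
\emph{Stochastic Process. Appl.} 119 (2009).

\bibitem[EJ]{EJ} M.~W.~Elvidge and A.~A.~J\'arai.
Scaling and partial universality of the height zero probability in the 2D
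Abelian sandpile. arXiv:2607.26169 (2026).

\bibitem[GJ]{GJ} S.~L.~Gamlin and A.~A.~J\'arai.
Anchored burning bijections on finite and infinite graphs.
\emph{Electron. J. Probab.} 19 (2014).

\bibitem[IKP1]{IKP1} E.~V.~Ivashkevich, D.~V.~Ktitarev and V.~B.~Priezzhev.
Waves of topplings in an Abelian sandpile.
\emph{Physica A} 209 (1994).

\bibitem[IKP2]{IKP2} E.~V.~Ivashkevich, D.~V.~Ktitarev and V.~B.~Priezzhev.
Critical exponents for boundary avalanches in two-dimensional Abelian
sandpile. \emph{J. Phys. A} 27 (1994).

\bibitem[Ja]{Ja} A.~A.~J\'arai.
Sandpile models. \emph{Probab. Surv.} 15 (2018).

\bibitem[JW]{JW} A.~A.~J\'arai and N.~Werning.
Minimal configurations and sandpile measures.
\emph{J. Theoret. Probab.} 27 (2014).

\bibitem[KW]{KW} A.~Kassel and W.~Wu.
Transfer current and pattern fields in spanning trees.
\emph{Probab. Theory Related Fields} 163 (2015).

\bibitem[La]{La} G.~F.~Lawler.
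\emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem[LSW]{LSW} G.~F.~Lawler, O.~Schramm and W.~Werner.
Conformal invariance of planar loop-erased random walks and uniform
spanning trees. \emph{Ann. Probab.} 32 (2004), 939--995.

\bibitem[LP]{LP} R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem[MD]{MD} S.~N.~Majumdar and D.~Dhar.
Equivalence between the Abelian sandpile model and the $q\to0$ limit of the
Potts model. \emph{Physica A} 185 (1992).

\bibitem[PKI]{PKI} V.~B.~Priezzhev, D.~V.~Ktitarev and E.~V.~Ivashkevich.
Formation of avalanches and critical exponents in an Abelian sandpile
model. \emph{Phys. Rev. Lett.} 76 (1996).

\bibitem[SMDR]{SMDR} A.~A.~Saberi, S.~Moghimi-Araghi,
H.~Dashti-Naserabadi and S.~Rouhani.
Direct evidence for conformal invariance of avalanche frontiers in sandpile
models. \emph{Phys. Rev. E} 79 (2009).

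\bibitem[Sch]{Sch} O.~Schramm.
Scaling limits of loop-erased random walks and uniform spanning trees.
\emph{Israel J. Math.} 118 (2000), 221--288.

\bibitem[Wi]{Wi} D.~B.~Wilson.
Generating random spanning trees more quickly than the cover time.
\emph{Proc. 28th ACM Symposium on Theory of Computing} (1996), 296--303.

\end{thebibliography}
\end{document}
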